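\documentclass[aps,preprint,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\erfc{\mathop{\rm erfc}}
\def\J{{\cal J}}

\begin{document}

\title{Lower and upper bounds on the 3-3-1 scale from WIMPs in the model with heavy sterile neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The 3-3-1 model with heavy sterile neutrinos has two WIMP candidates, a Dirac fermion $N_1$ and a complex scalar $\phi$. We obtain their tree-level vector couplings to nuclei in closed form. The $Z$ boson contributes at the same order as the $Z'$. For $\phi$ it raises the rate in xenon by 68\% and fixes the neutron-to-proton coupling ratio at two. For small quark mixing, the LZ limit then requires the breaking scale to exceed 14.9~TeV for $N_1$ and 23.4~TeV for $\phi$, for any scalar potential, any ratio of electroweak vacuum expectation values and any WIMP mass above 20~GeV. We also bound the annihilation rate of $N_1$ for an arbitrary potential. Without coannihilation, and for a tau Yukawa coupling up to about 0.25, a thermal $N_1$ heavier than 1~TeV must lie within 20\% of the $Z'$ pole, and the scale is confined between about 16 and 120~TeV. There is no such upper bound for $\phi$, for which we give a non-resonant thermal solution at 26~TeV.
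\end{abstract}

\maketitle

\section{Introduction}

The density of cold dark matter (CDM) is known to about one percent, $\Omega h^2=0.120$~\cite{planck}, but the particle that carries it has not been identified. If it is a weakly interacting massive particle (WIMP), two measurements constrain it from opposite sides. Its interactions must be strong enough to deplete it in the early Universe, and weak enough to have escaped direct detection. When one symmetry breaking scale controls both, that scale can be confined to a finite interval.

Models based on $SU(3)_C\otimes SU(3)_L\otimes U(1)_N$, or 3-3-1 models~\cite{models}, are a natural place to look for such an interval, because their new gauge couplings are fixed by those of the standard model (SM). Mizukoshi, Pires, Queiroz and Rodrigues da Silva~\cite{MPQR} showed that the version with heavy neutrinos, called 3-3-1LHN, has a global symmetry that can stabilize either a neutrino $N_1$ or a scalar $\phi$. For a particular scalar potential they found that direct detection requires the breaking scale $v_{\chi'}$ to be above about 3~TeV.

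This bound has since been raised. With LUX data, Ref.~\cite{PQ} obtained $M_{Z'}\gtrsim2$~TeV for $N_1$, and Ref.~\cite{CGQT} obtained a scale of about 10~TeV for $\phi$. Oliveira and Pires~\cite{OP} combined PandaX-4T with the relic abundance and found $v_{\chi'}>10.4$~TeV for $N_1$ and $v_{\chi'}>14.4$~TeV for $\phi$. Most recently, Echeverria, Escalona, Queiroz and Suarez~\cite{EEQS} mapped the region allowed by LZ~\cite{LZ} for $N_1$, with fixed scalar couplings and equal electroweak vacuum expectation values (VEVs). Dilepton searches give $M_{Z'}\gtrsim4$~TeV~\cite{LHC}. These dark matter studies are numerical, and they attribute the vector interaction with nuclei to the $Z'$. The $Z$--$Z'$ mixing is explicitly dropped in Refs.~\cite{MPQR,EEQS}.

Our aim is to find bounds that hold throughout the parameter space. We first bound the annihilation of $N_1$ for an arbitrary scalar potential. This gives an upper limit on $v_{\chi'}$, which we have not found in the literature on this model. We then compute the vector scattering amplitudes exactly at tree level, and show that the neglected mixings change them at order one. Together the two calculations exclude a thermal $N_1$ away from the $Z'$ pole, even on a scalar resonance, unless it coannihilates. They also give a lower bound for $\phi$ which a thermal solution nearly saturates. Three general ideas are borrowed: that mass mixing affects $Z'$-mediated scattering~\cite{FKSS}, that scalar--vector interference cancels between particles and antiparticles~\cite{interf}, and that resonant annihilation limits a mediator mass from above~\cite{CGR}.

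Section~\ref{model} fixes the model and the notation. Section~\ref{dm} treats the relic abundance and direct detection, and Section~\ref{concl} contains our conclusions. The non-resonant cross sections are collected in Appendix A.

\section{The 3-3-1LHN Model}
\label{model}

We use the field content of Ref.~\cite{MPQR}. The electric charge is $Q=T_3-T_8/\sqrt3+N$, and the left-handed fermions are
\begin{align}
f_{aL}&=(\nu_a,e_a,N_a)^T_L\sim(1,3,-1/3),\nonumber\\
Q_{iL}&=(d_i,-u_i,d'_i)^T_L\sim(3,\bar3,0),\qquad
Q_{3L}=(u_3,d_3,u'_3)^T_L\sim(3,3,1/3),
\end{align}
with $a=1,2,3$ and $i=1,2$. All of them except $\nu_a$ have singlet right-handed partners. The scalars are $\eta=(\eta^0,\eta^-,\eta'^0)^T$ and $\chi=(\chi^0,\chi^-,\chi'^0)^T$, both in $(1,3,-1/3)$, and $\rho=(\rho^+,\rho^0,\rho'^+)^T$ in $(1,3,2/3)$. Their interactions are
\begin{align}
-{\cal L}_Y={}&f_{ij}\bar Q_{iL}\chi^*d'_{jR}+f_{33}\bar Q_{3L}\chi u'_{3R}+g_{ia}\bar Q_{iL}\eta^*d_{aR}+h_{3a}\bar Q_{3L}\eta u_{aR}\nonumber\\
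&+g_{3a}\bar Q_{3L}\rho d_{aR}+h_{ia}\bar Q_{iL}\rho^*u_{aR}+G_{ab}\bar f_{aL}\rho e_{bR}+g'_{ab}\bar f_{aL}\chi N_{bR}+{\rm H.c.},\label{yuk}\\
V={}&\mu_\chi^2|\chi|^2+\mu_\eta^2|\eta|^2+\mu_\rho^2|\rho|^2+\lambda_1|\chi|^4+\lambda_2|\eta|^4+\lambda_3|\rho|^4\nonumber\\
&+\lambda_4|\chi|^2|\eta|^2+\lambda_5|\chi|^2|\rho|^2+\lambda_6|\eta|^2|\rho|^2+\lambda_7|\chi^\dagger\eta|^2+\lambda_8|\chi^\dagger\rho|^2+\lambda_9|\eta^\dagger\rho|^2\nonumber\\
&-\frac{f}{\sqrt2}\left(\epsilon^{ijk}\eta_i\rho_j\chi_k+{\rm H.c.}\right).\label{pot}
\end{align}
We impose no relation among these couplings. A global $U(1)_G$ acts on $N_a$, the primed quarks, $\eta'^0$, $\rho'^+$, $\chi^0$, $\chi^-$ and the gauge bosons $U^0$ and $V^\pm$. We take it to be exact, so the lightest of these $G$-fields is stable. We denote its mass by $m$.

\subsection{The mass eigenstates}

The fields $\eta^0$, $\rho^0$ and $\chi'^0$ acquire VEVs $v_\eta/\sqrt2$, $v_\rho/\sqrt2$ and $w/\sqrt2$. Here $w\equiv v_{\chi'}$ and $v^2=v_\eta^2+v_\rho^2=(246~{\rm GeV})^2$. We use $g=0.652$, $s_W^2=0.231$ and $t_W=\tan\theta_W$. The new gauge boson masses are
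\be
M_U^2=\frac{g^2}{4}(w^2+v_\eta^2),\qquad M_V^2=\frac{g^2}{4}(w^2+v_\rho^2),\qquad
M_{Z'}\simeq\frac{gw}{\sqrt{3-t_W^2}}=0.397\,w .
\ee
Since $U^0$ is itself a $G$-field, the WIMP obeys~\cite{OP,EEQS}
\be
m\le M_U\simeq0.326\,w .
\label{stab}
\ee

The neutral scalar $G$-field is the combination orthogonal to the Goldstone boson of $U^0$. Its composition is therefore independent of the potential:
\be
\phi=\cos\theta\,\eta'^0+\sin\theta\,\chi^{0*},\qquad \tan\theta=\frac{v_\eta}{w},\qquad
M_\phi^2=\frac12\left(\lambda_7+\frac{fv_\rho}{v_\eta w}\right)(w^2+v_\eta^2).
\label{phi}
\ee
For $v\ll w$ the remaining scalars are the charged $G$-field $h_1^+\simeq\rho'^+$, the radial mode $S_1$ of $\chi'^0$, the SM Higgs doublet, and a second doublet with $M_A^2=fwv^2/(2v_\eta v_\rho)$. In this limit the $Z'$ couples with strength $(M_{Z'}/w)Y'$, where $Y'=\sqrt3T_8+t_W^2Y$. The neutrino has $Y'(N_L)=-1$ and $Y'(N_R)=0$, and it couples to $S_1$ with strength $m/w$.

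For direct detection we need the neutral gauge sector without this approximation. Define the generators
\be
K_1={\rm diag}(-1,0,1),\qquad K_2={\rm diag}(0,-1,1)-2s_W^2Q ,
\label{K}
\ee
where the diagonal matrices are $SU(3)_L$ generators, written in the triplet representation. The gauge kinetic terms assign to a generator $T+nN$ the squared norm $2\,{\rm tr}\,T^2/g^2+n^2/g_N^2$. The generator $Q$ has squared norm $1/e^2$, and its $SU(3)_L$ part is ${\rm diag}(1,-2,1)/3$. Its products with the two diagonal matrices in Eq.~(\ref{K}) are $0$ and $2/g^2$, so $K_1$ and $K_2$ are both orthogonal to $Q$.

The neutral part of the gauge connection can thus be written as $eQA_\mu+K_1\alpha_{1\mu}+K_2\alpha_{2\mu}$, with no kinetic mixing between the photon and the $\alpha_i$. The fields $\eta^0$, $\rho^0$ and $\chi'^0$ have $(K_1,K_2)=(-1,0)$, $(0,-1)$ and $(1,1)$. The mass term is then $\frac12\alpha_i{\cal M}_{ij}\alpha_j$, with
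\be
{\cal M}=\begin{pmatrix}w^2+v_\eta^2&w^2\\ w^2&w^2+v_\rho^2\end{pmatrix},\qquad
D\equiv\det{\cal M}=w^2v^2+v_\eta^2v_\rho^2 .
\label{M}
\ee
This matrix describes the $Z$, the $Z'$ and their mixing.

\section{Relic Abundance and Direct Detection}
\label{dm}

We work at tree level and assume equal densities of WIMPs and their antiparticles. The relic abundance will give upper limits on $w$ that depend on the ratio
\be
r=2m/M_{Z'} .
\ee
Direct detection will give lower limits, and we compare the two at the end of the section.

\subsection{Relic Abundance}

For $N_1$ we assume standard freeze-out, in kinetic equilibrium and without coannihilation. We take $m\ge1$~TeV, so that terms of order $v^2/m^2$ can be dropped. We also take $v_\rho\ge10$~GeV, which keeps the tau Yukawa coupling at or below $y_\tau\simeq0.25$. Thermal averages are evaluated at leading order in $1/x$, where $x=m/T$.

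The yield $Y$ of $N_1$, not counting antiparticles, satisfies~\cite{relic}
\be
\frac{dY}{dx}=-\sqrt{\frac{\pi g_*}{45}}\,\frac{M_Pm}{x^2}\,\langle\sigma v\rangle\,(Y^2-Y_{eq}^2),\qquad
\Omega h^2=2.742\times10^8\,\frac{m}{\rm GeV}\,2Y_\infty .
\ee
Because $Y_{eq}$ decreases, $Y\ge Y_{eq}$ at all times. The model has about 112 light degrees of freedom at most, so $\sqrt{g_*}<11$. Dropping the $Y_{eq}^2$ term and integrating from any $x_0$ gives
\be
\frac1{Y_\infty}\le\frac1{Y_{eq}(x_0)}+11\sqrt{\frac{\pi}{45}}\,M_Pm\,\frac{\J}{w^2},\qquad
\J\equiv w^2\int_{x_0}^\infty\frac{dx}{x^2}\langle\sigma v\rangle .
\ee
We choose $x_0=25$, where $Y_{eq}>4.2\times10^{-12}$. The condition $\Omega h^2\le0.12$ means $1/Y_\infty\ge4.57\times10^9\,m/{\rm GeV}$, and the first term supplies at most 5.3\% of this. Hence
\be
w\le91~{\rm TeV}\times\sqrt{\J}.
\label{need}
\ee
It remains to bound $\J$.

Consider the $s$-channel exchange of a field $R$ with $g_R$ spin states. Let $\varrho_R(s)$ be its spectral density into the thermal bath, let $\Gamma_R(s)$ be its off-shell width into $N_1\bar N_1$, and write $\sqrt s=m(2+\varepsilon)$. By detailed balance, $n_{eq}^2\langle\sigma v\rangle$ equals the equilibrium rate of $R\to N_1\bar N_1$, integrated over $\varrho_R$. With nonrelativistic densities this reads
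\be
\langle\sigma v\rangle_R=\frac{2g_R\pi^{3/2}x^{3/2}}{m^3}\int_{4m^2}^\infty ds\,\varrho_R(s)\,\Gamma_R(s)\,e^{-x\varepsilon}.
\ee
Near threshold the two widths are
\be
\Gamma_{S}=\frac{m^3\varepsilon^{3/2}}{4\pi w^2},\qquad
\Gamma_{Z'}=\frac{M_{Z'}^2}{s}\,\frac{m^3\varepsilon^{1/2}}{4\pi w^2}.
\ee
Using $\int_{x_0}^\infty dx\,x^{-1/2}e^{-x\varepsilon}=\sqrt{\pi/\varepsilon}\,\erfc\sqrt{x_0\varepsilon}$, we obtain
\begin{align}
\J_S&=\frac\pi2\int_{4m^2}^\infty ds\,\varrho_S(s)\,\varepsilon\erfc\sqrt{x_0\varepsilon},\label{JS}\\
\J_{Z'}&=\frac{3\pi}2\int_{4m^2}^\infty ds\,\tilde\varrho(s)\erfc\sqrt{x_0\varepsilon},\qquad \tilde\varrho\equiv\frac{M_{Z'}^2}{s}\varrho_{Z'}.\label{JZ}
\end{align}

In these two expressions the scalar potential enters $\J_S$ only through $\varrho_S$. This is the spectral density of a canonically normalized field, so its integral is at most one. Since $z^2\erfc z\le0.166$ for $z\ge0$,
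\be
\J_S\le\frac{0.261}{x_0}<0.0105 .
\label{Sbound}
\ee
This covers all final states, whatever the masses, widths and mixings of the CP-even scalars. The pseudoscalar contains $\chi'^0$ only with amplitude $v_\eta v_\rho/(vw)$. The same argument limits its resonance to $\J\le\pi v^2/(8w^2)$, which is about $10^{-4}$ at $w=15$~TeV and is negligible.

The $Z'$ line shape is essentially fixed by the gauge couplings:
\be
\tilde\varrho(s)=\frac1\pi\,\frac{\kappa M_{Z'}^2}{(s-M_{Z'}^2)^2+\kappa^2s^2},\qquad
\kappa=\frac{M_{Z'}^2}{24\pi w^2}\sum Y'^2 .
\ee
The SM Weyl fermions contribute $6-4t_W^2+10t_W^4=5.70$ to the sum, and the two scalar doublets add at most $(1+t_W^4)/2=0.55$. Allowing for the running of the couplings, we take $0.011\le\kappa\le0.0135$. Further decay modes of the $Z'$ into $G$-fields would only enlarge the denominator. We have $\int ds\,\tilde\varrho\le1$ and, up to relative terms of order $\kappa^2$, $\int ds\,\tilde\varrho^{\,2}=1/(2\pi\kappa M_{Z'}^2)$. We shall also use $ds\simeq4m^2d\varepsilon$ and
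\be
\int_0^\infty d\varepsilon\,\erfc\sqrt{x_0\varepsilon}=\frac1{2x_0},\qquad
\int_0^\infty d\varepsilon\,\left(\erfc\sqrt{x_0\varepsilon}\right)^2=\frac{\pi-2}{2\pi x_0}.
\label{ints}
\ee

There are three regimes. For $r\ge1.2$ the pole lies below threshold, and $\tilde\varrho$ is bounded by its threshold value:
\be
\J_{Z'}\le\frac{3\kappa}{4x_0}\frac{r^2}{(r^2-1)^2}<3.1\times10^{-3}.
\label{high}
\ee
For $r\le0.8$ we split the integral at $\varepsilon=1/4$. Below this point we bound $\tilde\varrho$ by its value there, and above it we do the same with the error function:
\be
\J_{Z'}\le\frac{3\kappa}{4x_0}\frac{r^2}{(1-81r^2/64)^2}+\frac{3\pi}{2}\erfc\frac52<9.2\times10^{-3}.
\label{low}
\ee
For $0.8<r<1.2$ we apply the Cauchy--Schwarz inequality to Eq.~(\ref{JZ}). The integral of $(4m^2\tilde\varrho)^2$ over $\varepsilon$ is at most $r^2/(2\pi\kappa)$. When $r>1$, no more than half of it lies above threshold. In either case it is at most $1/(2\pi\kappa)$, so
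\be
\J_{Z'}\le\frac34\sqrt{\frac{\pi-2}{\kappa x_0}}<1.53 .
\label{pole}
\ee

The other channels are small because Eq.~(\ref{stab}) limits the Yukawa coupling $m/w$. They are bounded in Appendix A:
\begin{itemize}
\item Exchange of $U^0$ and $V^\pm$ gives lepton pairs, with $\sqrt\J\le0.113\,m/w$. It interferes only with $Z'$ exchange.
\item Exchange of $N_1$ gives $S_1S_1$, with $\sqrt\J\le0.005$. It interferes only with scalar exchange.
\item The final state $Z'S_1$, and doublet pairs produced by a longitudinal $Z'$, add at most $3\times10^{-4}$ to $\J$.
\item Exchange of $h_1$ gives right-handed leptons, with $\sqrt\J\le6.3\times10^{-4}\,w/m$.
\end{itemize}
The $Z'Z'$ channel opens only at $\varepsilon>0.43$, where the Boltzmann factor is about $2\times10^{-5}$ or less. The square root of $\J$ is an $L^2$ norm of the amplitude, so interfering terms obey the triangle inequality. Since $(\sqrt{0.0105}+0.005)^2+3\times10^{-4}<0.012$, Eq.~(\ref{need}) becomes
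\be
w\le\frac{91~{\rm TeV}}{1-0.06~{\rm TeV}/m}\left[\left(\sqrt{\J_{Z'}}+0.113\,\frac mw\right)^2+0.012\right]^{1/2}.
\ee
We now insert Eqs.~(\ref{high})--(\ref{pole}), together with $m/w=0.198\,r\le0.326$. In the resonant regime the denominator is close to one, since $m>0.15\,w$. We conclude that $N_1$ is overproduced unless
\be
w<\begin{cases}15.5~{\rm TeV},& r\le0.8,\\ 120~{\rm TeV},&0.8<r<1.2,\\ 14~{\rm TeV},&r\ge1.2 .\end{cases}
\label{upper}
\ee

The resonant bound cannot be improved by much. Place the pole at $\varepsilon=\kappa$. Half of the line then lies in $0<\varepsilon<2\kappa$, and the convexity of $\erfc\sqrt u$ gives $\J_{Z'}\gtrsim(3\pi/4)\erfc\sqrt{\kappa x_0}$. In the usual freeze-out approximation one sets $x_0=x_f\simeq30$ and requires $\J/w^2\simeq1.4\times10^{-4}~{\rm TeV}^{-2}$. We estimate in this way that the observed abundance can still be reached at $w\simeq80$~TeV.

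The scalar behaves differently, because its quartic couplings are not tied to $m/w$. Take $\lambda_4=\lambda_5=\lambda_9=0$, all other quartic couplings positive, and $\mu_\rho^2>0$. At $f=0$ the potential is, up to a constant, a sum of non-negative terms that vanish in the desired vacuum with $v_\rho=0$. A small $f$ then induces a small $v_\rho$. The SM Higgs doublet lies mostly in $\eta$, and the second doublet mostly in $\rho$. If $M_A<m$, the coupling $\lambda_6$ lets $\phi\phi^*$ annihilate into the second doublet, as in secluded models~\cite{secluded}, with
\be
\sigma v=\frac{\lambda_6^2}{16\pi m^2}\sqrt{1-M_A^2/m^2}.
\label{phiann}
\ee
Freeze-out at $x_f\simeq27$ requires $\sigma v\simeq3.7\times10^{-3}~{\rm TeV}^{-2}$. This is achieved for
\be
w=26~{\rm TeV},\quad m=6.5~{\rm TeV},\quad M_A=3~{\rm TeV},\quad v_\rho=20~{\rm GeV},\quad\lambda_6\simeq3,
\label{bench}
\ee
which corresponds to $f\simeq56$~GeV and $\lambda_7\simeq0.125$. The coupling $\lambda_6$ is large but within the perturbative unitarity limit. The point has $r=1.26$ and $M_U=1.3\,m$, and $S_1$ and the other $G$-fields can be taken heavier than $U^0$. It relies on neither a resonance nor coannihilation. Equation~(\ref{phiann}) does not contain $w$, so the same mechanism works for arbitrarily large $w$.

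\subsection{Direct Detection}

At the momentum transfers of nuclear recoils the kinetic terms of the $\alpha_i$ can be neglected. Integrating them out gives
\be
{\cal L}_{\rm eff}=-\tfrac12\,J_i^\mu\,({\cal M}^{-1})_{ij}\,J_{j\mu},
\label{Leff}
\ee
where $J_i$ is the current of $K_i$. This includes both $Z$ and $Z'$ exchange, to all orders in $v/w$.

The field $N_{1L}$ has the charges of $\chi'^0$, namely $q_N=(1,1)$, and $N_{1R}$ is neutral. The fields $\eta'^0$ and $\chi^0$ have the charges of $\chi'^0$ and $\eta^0$, respectively. By Eq.~(\ref{phi}), the diagonal couplings of $\phi$ are
\be
q_\phi=\cos^2\theta\,(1,1)-\sin^2\theta\,(-1,0)=\frac{(w^2+v_\eta^2,\;w^2)}{w^2+v_\eta^2}.
\ee
The numerator is the first column of ${\cal M}$. Therefore
\be
{\cal M}^{-1}q_\phi=\frac{(1,\,0)}{w^2+v_\eta^2},\qquad
{\cal M}^{-1}q_N=\frac{(v_\rho^2,\,v_\eta^2)}{D}.
\label{key}
\ee
The scalar thus couples to matter through $K_1$ alone, whatever the weak angle and the ratio $v_\eta/v_\rho$. The neutrino couples through a weighted average of $K_1$ and $K_2$.

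Let $a_u$ and $a_d$ be the probabilities that the mass eigenstates $u_L$ and $d_L$ belong to the triplet $Q_{3L}$. Summed over the two chiralities, the $K_1$ charges of $u$ and $d$ are $-a_u$ and $1-a_d$. Their $K_2$ charges are $1-a_u-8s_W^2/3$ and $-a_d+4s_W^2/3$. The matrix elements of the vector currents count valence quarks, so there is no hadronic uncertainty. A nucleus with $z=Z/A$ has $1+z$ up quarks and $2-z$ down quarks per nucleon, and its charges per nucleon are
\be
k_1=2-z-\delta,\qquad k_2=1+z-4s_W^2z-\delta,\qquad\delta\equiv(1+z)a_u+(2-z)a_d .
\ee
For xenon, $z=0.411$, so $k_1=1.589-\delta$ and $k_2=1.031-\delta$. Mixing of CKM size with the third family gives $\delta\lesssim10^{-3}$. We set $\delta=0$ for now.

Write the vector interaction as $-b$ times the product of the WIMP number current and the nucleon number current. Equations~(\ref{Leff}) and (\ref{key}) give
\be
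b_{N_1}=\frac{v_\rho^2k_1+v_\eta^2k_2}{4\,(w^2v^2+v_\eta^2v_\rho^2)},\qquad
b_\phi=\frac{k_1}{2\,(w^2+v_\eta^2)} .
\label{b}
\ee
The neutron-to-proton ratio of the couplings is exactly 2 for $\phi$. For $N_1$ it lies between $0.93$ and 2, so we do not confirm the strong proton dominance reported in Ref.~\cite{MPQR}.

Keeping only the $Z'$ amounts to replacing both $k_1$ and $k_2$ by $k_{Z'}=(3-t_W^2-2zt_W^2)/2$, which is $1.226$ for xenon. As a check, the average in $b_{N_1}$ equals $k_{Z'}$ at $v_\rho^2=(1-2s_W^2)v_\eta^2$, where the $Z$--$Z'$ mixing vanishes. Elsewhere the mixing angle is of order $v^2/w^2$, but the $Z$ propagator is larger than that of the $Z'$ by a factor of order $w^2/v^2$. The admixture $\sin^2\theta$ of the doublet field $\chi^0$ in $\phi$ matters for the same reason. Relative to $Z'$ exchange alone, the cross section on xenon is multiplied by 1.68 for $\phi$. For $N_1$ the factor runs from 0.71 to 1.68 as $v_\rho/v_\eta$ increases.

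We next show that the other tree diagrams cannot hide this signal. Scalar exchange gives a spin-independent amplitude $c$ that is the same for particles and antiparticles, while $b$ changes sign. Spin-dependent terms do not interfere with these for unpolarized WIMPs. The average cross section per nucleon is therefore
\be
\sigma=\frac{\mu^2}{2\pi}\left[(c+b)^2+(c-b)^2\right]\ge\frac{\mu^2b^2}{\pi},
\label{floor}
\ee
where $\mu$ is the WIMP--nucleon reduced mass. This holds at each recoil energy, so it also covers light scalar mediators.

The scalar $\phi$ can in addition exchange exotic quarks. By Eq.~(\ref{yuk}) its coupling to them has the form $-\phi\,\bar d\,(y_LP_R+y_RP_L)\,d'+{\rm H.c.}$ For $M_{d'}-m$ large compared with the nucleon mass, integrating out $d'$ gives terms even under $\phi\leftrightarrow\phi^*$, which belong to $c$, and the odd term
\be
-\frac{|y_L|^2+|y_R|^2}{4(M_{d'}^2-m^2)}\,\big(i\phi^*\overleftrightarrow{\partial_\mu}\phi\big)\,\bar d\gamma^\mu d .
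\ee
Stability requires $M_{d'}>m$. This term therefore has the sign of the gauge contribution and can only increase $b_\phi$. Exchange of $u'_3$ has the opposite sign, but it vanishes with $a_u$. Its only effect on $b_\phi$ is to multiply $a_u$ by $1+(v_\eta^2M_{u'}^2/w^2+m_u^2w^2/v_\eta^2)/(M_{u'}^2-m^2)$.

In Eq.~(\ref{b}) the denominators differ from their leading terms by less than $10^{-3}$ at the scales of interest. For $m\gg1$~GeV we then have, for every scalar potential and every $v_\eta/v_\rho$,
\be
\sigma_{N_1}\ge7.26\times10^{-42}\,{\rm cm}^2\left(\frac{\rm TeV}{w}\right)^4,\qquad
\sigma_{\phi}\ge6.90\times10^{-41}\,{\rm cm}^2\left(\frac{\rm TeV}{w}\right)^4 .
\label{floors}
\ee

Suppose that the WIMP makes up all of the CDM, however it was produced. For $m\ge1$~TeV we use the LZ limit~\cite{LZ} in the linear form quoted in Ref.~\cite{BMU}, $\sigma<3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$. It implies
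\be
m\,w^4>2.42\times10^5~{\rm TeV}^5\quad(N_1),\qquad m\,w^4>2.30\times10^6~{\rm TeV}^5\quad(\phi).
\label{mw}
\ee
The WIMP mass can be eliminated with Eq.~(\ref{stab}), which gives
\begin{align}
N_1:&\qquad w>14.9~{\rm TeV},\qquad M_{Z'}>5.9~{\rm TeV},\label{lowN}\\
\phi:&\qquad w>23.4~{\rm TeV},\qquad M_{Z'}>9.3~{\rm TeV}.\label{lowphi}
\end{align}
Between 20~GeV and 1~TeV the LZ limit is no weaker than $3\times10^{-47}\,{\rm cm}^2$. It then requires $w>21$~TeV for $N_1$ and $w>37$~TeV for $\phi$, so Eqs.~(\ref{lowN}) and (\ref{lowphi}) hold there too. The third neutral $G$-field offers no alternative at these scales. The boson $U^0$ has charges $(-2,-1)$, so $|b|\simeq(k_1-k_2)/(2v^2)$ and $\sigma\simeq2.3\times10^{-39}\,{\rm cm}^2$. It could be the CDM only for $M_U\gtrsim8\times10^{10}$~GeV.

These bounds are fifth roots, so a 20\% change in the experimental limit moves them by about 4\%. The bound for $N_1$ rises to 16.4~TeV for $v_\eta=v_\rho$ and to 17.7~TeV for $v_\eta\ll v_\rho$. With the same data, $Z'$ exchange alone would give 16.0~TeV for $N_1$ and 21.1~TeV for $\phi$. Most of the numerical gain over Ref.~\cite{OP} is thus due to LZ. What Eq.~(\ref{b}) adds is the correct amplitude, and with it a bound that assumes no particular potential, VEV ratio or thermal history.

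Quark mixing enters only through $\delta$, and the bounds scale as the $2/5$ power of the relevant charge. For $\delta\le0.15$ they weaken by about 6\% at most. If the first family is the triplet, then $\delta\simeq3$ and they become 16.9~TeV and 22.3~TeV. The vector amplitude can vanish only for $1.03\le\delta\le1.59$. That needs nearly maximal mixing of the first family with the triplet, and hence large flavor-changing $Z'$ couplings. We do not treat this case.

We can now compare with the relic abundance. For $r\ge1.2$, Eq.~(\ref{upper}) requires $w<14$~TeV, which contradicts Eq.~(\ref{lowN}). For $r\le0.8$ we have $m\le0.159\,w$, and Eq.~(\ref{mw}) gives $w>17.2$~TeV, against $w<15.5$~TeV from Eq.~(\ref{upper}). Only the resonant regime remains. There $m<0.238\,w$, and Eq.~(\ref{mw}) gives $w>15.9$~TeV. Under the assumptions of the previous subsection, a thermal $N_1$ must therefore satisfy
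\be
0.8<\frac{2M_{N_1}}{M_{Z'}}<1.2,\qquad 15.9~{\rm TeV}<v_{\chi'}<120~{\rm TeV},
\label{window}
\ee
for every choice of the scalar potential. In particular, tuning $S_1$ to resonance does not help. By Eqs.~(\ref{need}), (\ref{Sbound}) and (\ref{lowN}), scalar exchange supplies less than 40\% of the required annihilation.

Finally, we test the scalar solution of Eq.~(\ref{bench}). Its vector cross section is $1.51\times10^{-46}\,{\rm cm}^2$. Its coupling to the SM Higgs doublet is
\be
\lambda_{H\phi}\simeq2\lambda_2\frac{v_\eta^2}{v^2}+\lambda_6\frac{v_\rho^2}{v^2}+\lambda_7\simeq0.37,
\ee
where $\lambda_2\simeq0.11$ is fixed by $M_H^2v^2\simeq2\lambda_2v_\eta^4+2\lambda_6v_\eta^2v_\rho^2$. With the nucleon mass $m_n$ and the form factor $f_n=0.30$~\cite{cline}, Higgs exchange adds
\be
\frac{\lambda_{H\phi}^2f_n^2\mu^2m_n^2}{4\pi M_H^4m^2}\simeq2.9\times10^{-47}\,{\rm cm}^2 .
\ee
The second doublet changes this term by only a few percent. The total, $1.8\times10^{-46}\,{\rm cm}^2$, is below the limit of $1.95\times10^{-46}\,{\rm cm}^2$ at this mass. Imposing the thermal abundance can therefore raise the bound~(\ref{lowphi}) by no more than about 11\%.

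\section{Conclusions}
\label{concl}

We have derived bounds on the breaking scale of the 3-3-1LHN model that hold for an arbitrary scalar potential. The vector couplings of its WIMPs to nuclei are given by Eq.~(\ref{b}), and they differ at order one from those obtained with the $Z'$ alone. They set a floor on the scattering rate. Since the WIMP must be lighter than $U^0$, the floor requires $v_{\chi'}>14.9$~TeV for $N_1$ and $v_{\chi'}>23.4$~TeV for $\phi$.

The two candidates have different thermal fates. Without coannihilation, $N_1$ is confined to the $Z'$ resonance and to the window in Eq.~(\ref{window}), so the $Z'$ must be lighter than about 48~TeV. The scalar can be a thermal relic away from any resonance, from 26~TeV up to arbitrarily high scales.

These are leading-order results for symmetric dark matter and small quark mixing. We have not included loop effects such as operator mixing~\cite{CDP}, which could be significant for $\phi$ if the exotic quarks are much lighter than $v_{\chi'}$. Equations~(\ref{upper}) and (\ref{window}) do not cover coannihilation, $M_{N_1}<1$~TeV or $v_\rho<10$~GeV. The exact $U(1)_G$ is also essential. A Majorana mass for $N_R$, or a term $(\chi^\dagger\eta)^2$, would leave a stabilizing parity but make the vector scattering of the corresponding candidate inelastic.

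\appendix
\section*{Appendix A}

We bound here the non-resonant annihilation of $N_1$, for $v\to0$. An $s$-wave cross section contributes $w^2\sigma v/x_0$ to $\J$, and we use $m^2/w^2\le0.107$ throughout.

\paragraph{Leptons.} An operator $C\,(\bar N\gamma^\mu P_{L,R}N)(\bar\ell\gamma_\mu\ell)$, with $\ell$ a massless Weyl fermion, gives $\sigma v=C^2m^2/8\pi$ at threshold. There $t=-m^2$. After a Fierz transformation, exchange of $U^0$ or $V^\pm$ gives
\be
|C|\le\frac{2}{w^2}\,\frac{1+m^2/2M_U^2}{1+m^2/M_U^2}\le\frac2{w^2},
\ee
where the second term in the numerator comes from the longitudinal part of the propagator. The two members of the lepton doublet give $\sigma v\le m^2/(\pi w^4)$, so $\sqrt\J\le0.113\,m/w$.

Exchange of $h_1$ gives $|C|\le y_\tau^2/[2(M_{h_1}^2+m^2)]$. Since $M_{h_1}>m$, we have $\sigma v\le y_\tau^4/(128\pi m^2)$ and $\sqrt\J\le6.3\times10^{-4}\,w/m$.

\paragraph{$S_1S_1$.} With $\xi=M_{S_1}^2/m^2$, the $t$- and $u$-channel diagrams give the $p$-wave cross section
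\be
\sigma v=\frac{m^2v_{\rm rel}^2}{24\pi w^4}\sqrt{1-\xi}\;\frac{2(2-\xi)^2+1}{(2-\xi)^4}\le\frac{m^2v_{\rm rel}^2}{8\pi w^4}.
\ee
Using $\langle v_{\rm rel}^2\rangle=6/x$, we find $\J\le3m^2/(8\pi w^2x_0^2)$ and $\sqrt\J<0.005$.

\paragraph{$Z'S_1$.} At threshold both incoming momenta equal $p=(m,\bm0)$. Each amplitude is a combination of $\bar v\slashed nu$, with $n$ a spatial unit vector, and $\bar v\gamma_5u$. These do not interfere, and each has a spin-summed square of $8m^2$. If their coefficients are $A_j$ and the final momentum is $\bm k$, then
\be
\sigma v=\frac{|\bm k|}{16\pi m}\sum_j|A_j|^2 ,
\label{thr}
\ee
where the sum includes the final states. Let $M=M_{Z'}$, $M_S=M_{S_1}$, $d=4m^2-M^2$, $\ell=k-p$ and $\Gamma_a=(M/w)\slashed aP_L$. For a $Z'$ of momentum $k$ and polarization $e$, the three diagrams sum to
\be
-\frac{2m}{w(d-M_S^2)}\,\bar v\big[\Gamma_e(\slashed\ell+m)+(m-\slashed\ell)\Gamma_e\big]u
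+\frac{2M^2}{wd}\,\bar v\Big[\Gamma_e-\frac{4\,p\cdot e}{M^2}\Gamma_p\Big]u .
\ee
The axial part of the first bracket vanishes, and that of the second gives $|A|=|\bm k|/w^2$. The vector parts give $|A|=Ma_T/2w^2$ for each transverse polarization and $|A|=Ma_L/2w^2$ for the longitudinal one, where
\be
a_T=1+\frac{2M^2M_S^2}{d(d-M_S^2)},\qquad
a_L=\frac M{2m}\left[1+\frac{M_S^2}{d}+\frac{8m^2M_S^2}{d(d-M_S^2)}\right].
\ee
Both decrease with $m$, and at $2m=M+M_S$ both equal $1+M/(2M+M_S)\le3/2$. With $\zeta=M^2/4m^2$ we have $|\bm k|\le m(1-\zeta)$, so
\be
\sigma v\le\frac{m^2}{16\pi w^4}(1-\zeta)\left[\frac{27}4\zeta+(1-\zeta)^2\right]<0.054\,\frac{m^2}{w^4}.
\ee

\paragraph{Light and heavy doublets.} The longitudinal part of the $Z'$ propagator connects $\bar v\gamma_5u$ to one light and one heavy doublet. Their off-diagonal $Y'$ charge is $v_\eta v_\rho/v^2\le1/2$. With $\zeta=M_A^2/4m^2$, each of the four final states has $|A|\le m\zeta/2w^2$. Equation~(\ref{thr}) gives
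\be
\sigma v\le\frac{m^2}{16\pi w^4}\,\zeta^2(1-\zeta)<0.003\,\frac{m^2}{w^4}.
\ee
Together with $Z'S_1$, this contributes less than $3\times10^{-4}$ to $\J$.

\end{document}
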